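\documentclass[a4paper, reqno, 12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ker}{Ker}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{question}{Question}

\begin{document}

\title[Fixed points of compact groups on commutative monoids]{Fixed points of compact groups\\ on commutative monoids}
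\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a compact group of automorphisms of a compact connected commutative monoid with zero has a connected set of fixed points. This settles the commutative case of the fixed point form of the Hofmann--Mostert centralizing conjecture. The proof is based on a cancellation of fluctuations in random products. We also extend the result to monoids that are commutative modulo their units.
\end{abstract}

\maketitle

\section{Introduction}

The structure theory of compact connected monoids studies how the unity of such a monoid is joined to its smallest ideal; see~\cite{HM66, CHK} for general presentations. A theorem of Hofmann and Mostert says that the two are always joined by a connected commutative submonoid. Their centralizing conjecture, which dates from 1966, concerns the position of this submonoid relative to the group of units. In this paper, we deal with the formulation of the conjecture in terms of automorphism groups.

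A \emph{compact monoid} is a compact Hausdorff space $S$ with a continuous associative multiplication $S \times S \to S$ and a unity~$\one$. Its group of units is denoted by~$H(S)$. A \emph{zero} of $S$ is an element $\zero$ with $\zero x = x\zero = \zero$ for all $x \in S$. Given a compact group~$G$, by a \emph{$G$-monoid} we mean a compact monoid $S$ together with a continuous action $G \times S \to S$, $(g,x) \mapsto g(x)$, by automorphisms. The set $S^G$ of fixed points is a closed submonoid.

The \emph{centralizing conjecture}~\cite{HM66, HM75} asserts that, in a compact connected monoid with zero, the centralizer of the group of units is connected. It is equivalent to the following statement; see Section~\ref{prelim_sec}.

\begin{conjecture}
Let $G$ be a compact group and let $S$ be a connected $G$-monoid with zero. Then $S^G$ is connected.
\end{conjecture}

It is enough to find a connected subset $C \subseteq S^G$ containing $\zero$ and~$\one$, because then $xC$ joins an arbitrary $x \in S^G$ to~$\zero$.

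The conjecture is known to hold if the group $G$ is connected and commutative~\cite{HM66}. Hofmann and Mislove proved the centralizing conjecture for left normal groups of units~\cite{HM71} and under several other special hypotheses~\cite{HM75}.

Suppose now that $S$ is commutative. The case of a finite group is elementary: the map
\begin{equation} \label{norm_eq}
S \to S^G, \quad x \mapsto \prod_{g \in G} g(x),
\end{equation}
is continuous and preserves $\zero$ and~$\one$. For an infinite group, one may replace the product by an integral when $S$ comes from a cone in a locally convex space, or by the infimum of the orbit when $S$ is a semilattice whose points have arbitrarily small neighborhoods that are subsemilattices. In both situations, small changes of all the factors in~\eqref{norm_eq} have a small effect, however many factors there are. A general commutative monoid does not have this property. As far as we know, the literature contains no proof of the conjecture for commutative~$S$ and arbitrary~$G$.

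In the present paper we settle this case. The main idea is to replace~\eqref{norm_eq} by a random product with a $G$-invariant distribution, and to pair its factors so that their fluctuations cancel.

The argument applies to a somewhat larger class of monoids. We say that a compact monoid $S$ with group of units $H$ is \emph{commutative modulo units} if
\begin{enumerate}[label=\textup{(C\arabic*)},ref=\textup{C\arabic*}]
\item \label{C1} $xH = Hx$ for all $x \in S$;
\item \label{C2} $xy \in Hyx$ for all $x, y \in S$.
\end{enumerate}
Such a monoid has a unique \emph{least idempotent}, that is, an idempotent $e_S$ with $ee_S = e_Se = e_S$ for all idempotents $e \in S$. If $S$ has a zero, then $e_S = \zero$.

\begin{theorem} \label{main_theor}
Let $G$ be a compact group and let $S$ be a connected $G$-monoid that is commutative or, more generally, commutative modulo units.
\begin{enumerate}[label=\textup{(\alph*)},ref=\textup{\alph*}]
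\item \label{main_a}
The elements $\one$ and $e_S$ lie in the same connected component of~$S^G$.
\item \label{main_b}
If $S$ has a zero, then $S^G$ is connected.
\end{enumerate}
\end{theorem}

There are no assumptions of metrizability, finite dimension, or local connectedness here, and $G$ is an arbitrary compact group. We do not prove the conjecture for all noncommutative monoids, and in that generality it remains open. For them, Theorem~\ref{main_theor} shows that it suffices to find a connected commutative submonoid containing $\zero$ that is \emph{normalized} by the units; see Corollary~\ref{criterion_cor}.

The following example, modeled on a construction of Lawson~\cite{La70}, shows how~\eqref{norm_eq} breaks down. For $n \ge 1$ and $A \subseteq \ZZ/2^n\ZZ$, put $\varphi_n(A) = \log(1+|A|)/\log(1+2^n)$. Consider the compact space of sequences $(t, A_1, A_2, \ldots)$ with $t \in [0,1]$ and $\varphi_n(A_n) \le t$ for all~$n$. The product of $(t, (A_n))$ and $(t', (A'_n))$ is defined to be $(t'', (A_n \cup A'_n))$, where $t'' \ge \max(t,t')$ is the smallest admissible value. It is continuous since $\varphi_n(A_n \cup A_n') \le \max(t,t') + 1/n$. Collapsing the ideal $\{t=1\}$ to a point, we get a connected commutative monoid with zero, on which the group $\prod_n \ZZ/2^n\ZZ$ acts by translations. Let $x_n$ be the element with $A_n = \{0\}$, all other sets empty, and $t = \varphi_n(\{0\})$. Then $x_n \to \one$, while the product of the elements in the orbit of $x_n$ is $\zero$ for every~$n$.

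Here is an outline of the paper. Section~\ref{prelim_sec} contains the facts on compact monoids and on symmetric functions of random variables that we use. In Section~\ref{cancel_sec} we construct the pairing of random factors. Theorem~\ref{main_theor} is proved in Section~\ref{proof_sec}. In Section~\ref{conseq_sec} we derive consequences for centralizers and for cohomology, comment on the hypotheses, and pose two questions.

\section{Preliminaries}
\label{prelim_sec}

From now on, $G$ is a compact group. We use the following standard facts; see~\cite{HM66, CHK}. In a compact monoid~$S$, the units form a compact topological group, and a product is a unit only if both factors are. Every compact semigroup contains an idempotent. A compact monoid whose only idempotent is the unity is a group.

Let $T$ be a compact semigroup whose idempotents are central, and let $E$ be the set of these idempotents. The closed sets $eE$, $e \in E$, have the finite intersection property, so $T$ has a unique least idempotent~$e_T$. It is fixed by all automorphisms of~$T$, and $e_TT$ is a group. A continuous surjective homomorphism of such semigroups maps the idempotents onto the idempotents, hence it preserves the least idempotent.

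\begin{lemma} \label{class_lemma}
Let $S$ be commutative modulo units. Then all idempotents of $S$ are central. Every compact monoid that is a continuous homomorphic image of $S$ is commutative modulo units; in particular, this holds for $eS$, where $e$ is an idempotent.
\end{lemma}

\begin{proof}
Put $H = H(S)$. Let $e$ be an idempotent and let $x \in S$. From $ex \in Hxe$ we get $ex = exe$, and from $xe \in Hex = exH$ we get $xe = exe$. Thus $e$ is central, and $x \mapsto ex$ is a homomorphism of $S$ onto~$eS$.

Let $S'$ be a homomorphic image of~$S$, put $H' = H(S')$, and let $H_0 \subseteq H'$ be the image of~$H$. Conditions (\ref{C1}) and~(\ref{C2}) hold in $S'$ for the subgroup~$H_0$, so (\ref{C2}) holds for~$H'$. For $h \in H'$ and $x \in S'$ we have $hx \in H_0xh = xH_0h \subseteq xH'$ and $xh \in H_0hx \subseteq H'x$, which gives~(\ref{C1}).
\end{proof}

A \emph{metric $G$-monoid} is a $G$-monoid $S$ with a metric $d \le 1$ that defines its topology and satisfies
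\begin{equation} \label{metric_eq}
d(g(x), g(y)) = d(x,y), \qquad d(sxt, syt) \le d(x,y)
\end{equation}
for all $g \in G$ and $s,t,x,y \in S$. We write $|x| = d(x, \one)$. Then $d(sx, s) \le |x|$, $d(xs, s) \le |x|$, and $|xy| \le |x| + |y|$. Multiplication by a unit is an isometry.

\begin{lemma} \label{limit_lemma}
Every $G$-monoid $S$ is an inverse limit of metric $G$-monoids that are quotients of~$S$.
\end{lemma}

\begin{proof}
For a finite nonempty set $\Phi$ of continuous functions $S \to [0,1]$, put
\[
d_\Phi(x,y) = \sup \bigl\{ |f(s\,g(x)\,t) - f(s\,g(y)\,t)| \;\big|\; f \in \Phi,\ g \in G,\ s,t \in S \bigr\}.
\]
Since $G$ and $S$ are compact, $d_\Phi$ is a continuous pseudometric. It satisfies~\eqref{metric_eq}, so the associated metric space $S_\Phi$ is a metric $G$-monoid. The pseudometrics $d_\Phi$ form a directed family and separate points. By compactness, $S = \varprojlim S_\Phi$.
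\end{proof}

Let us explain why the two forms of the conjecture are equivalent. The centralizer of $H(S)$ is the set of fixed points for the action of $H(S)$ by conjugation, which gives one implication. Conversely, let $S$ be a connected $G$-monoid with zero $\zero \ne \one$. Endow $S \times G$ with the multiplication $(x,g)(y,h) = (x\,g(y), gh)$ and collapse the ideal $\{\zero\} \times G$ to a point. The result is a compact connected monoid $\widetilde S$ with zero. The projection $\widetilde S \to S$ maps the centralizer of $H(\widetilde S)$ onto a subset of $S^G$ containing $\zero$ and~$\one$. So $S^G$ is connected if this centralizer is.

We turn to the probabilistic tools. Let $\xi_1, \ldots, \xi_m$ be independent identically distributed random variables and let $F = F(\xi_1, \ldots, \xi_m)$ be square integrable. The \emph{Hoeffding decomposition}~\cite{Ho48, ES81} is an orthogonal decomposition $F = \sum_I F_I$ over the subsets $I \subseteq \{1, \ldots, m\}$ such that
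\[
\EE(F \mid \xi_j,\ j \in J) = \sum_{I \subseteq J} F_I \quad \text{for every } J \subseteq \{1, \ldots, m\}.
\]
In particular, $F_\varnothing = \EE F$ and $F_{\{i\}} = \EE(F \mid \xi_i) - \EE F$. It implies the Efron--Stein inequality
\begin{equation} \label{ES_eq}
\Var F \le \sum_{i=1}^m \EE \Var (F \mid \xi_j,\ j \ne i),
\end{equation}
because the right-hand side equals $\sum_I |I| \cdot \|F_I\|_2^2$.

\begin{lemma} \label{sym_lemma}
Suppose that $F$ is symmetric in $\xi_1, \ldots, \xi_m$. Then for every $k \le m$ one has
\begin{gather}
\Bigl\| \sum_{i=1}^k F_{\{i\}} \Bigr\|_2 \le \sqrt{\frac km}\, \|F\|_2, \label{first_eq} \\
\Bigl\| \EE(F \mid \xi_1, \ldots, \xi_k) - \EE F - \sum_{i=1}^k F_{\{i\}} \Bigr\|_2 \le \frac km\, \|F\|_2. \label{second_eq}
\end{gather}
\end{lemma}

\begin{proof}
By symmetry, $\|F_I\|_2^2$ depends only on $j = |I|$; denote it by~$w_j$. Then $\|F\|_2^2 = \sum_j \binom mj w_j$. The squares of the two left-hand sides are $kw_1$ and $\sum_{j \ge 2} \binom kj w_j$. It remains to use the inequality $\binom kj \le (k/m)^j \binom mj$.
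\end{proof}

\section{Cancellation of fluctuations}
\label{cancel_sec}

In this section, we couple two copies of a long random product in a commutative monoid so that the product of the two copies has very small variance. By Lemma~\ref{sym_lemma}, a smoothed test function of the product is close to a sum of small independent terms. Such a sum is nearly Gaussian, hence nearly symmetric, and the second copy can be chosen to contribute the opposite amount. The Gaussian behavior of symmetric functions of independent variables is classical~\cite{Ho48, DM83}, and the pairing is a version of the antithetic variates of Hammersley and Morton~\cite{HaMo56}. What we need in addition is that a single pairing serves all test functions, and that its density is bounded.

\begin{lemma} \label{coupling_lemma}
For every integer $r \ge 1$ and every $\theta > 0$ there are $C > 0$ and $\delta > 0$ with the following property. Let $A = (A_1, \ldots, A_r)$ be a random vector on a probability space $(\Omega, \PP)$ with $\EE A_j^2 \le 1$ for all~$j$. Suppose that $A$ is a finite sum of independent random vectors with mean zero whose coordinates do not exceed $\delta$ in absolute value. Then there is a probability measure $\pi$ on $\Omega \times \Omega$ such that both marginals of $\pi$ equal~$\PP$, $\pi \le C \cdot \PP \otimes \PP$, and
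\[
\int \bigl(A_j(\omega) + A_j(\omega')\bigr)^2 \, d\pi(\omega, \omega') \le \theta^2 \quad \text{for } j = 1, \ldots, r.
\]
\end{lemma}

\begin{proof}
Choose $\tau \in (0, 1/4)$ with $\tau^2 + 16\sqrt\tau \le \theta^2$ and partition $\RR^r$ into the cubes $Q_v = \tau v + [-\tau/2, \tau/2)^r$, $v \in \ZZ^r$. By Chebyshev's inequality, there is a finite set $V = -V \subseteq \ZZ^r$ such that $\bigcup_{v \in V} Q_v$ has measure at least $1 - \tau$ for every distribution whose coordinates have second moments at most~$1$. Put $\beta = \tau/|V|$ and $C = 2/\beta + 1/\tau$.

Suppose that no $\delta$ works for this~$C$, and take a sequence of counterexamples $A$ with $\delta \to 0$ and $\delta \le 1$. Passing to a subsequence, we may assume that their covariance matrices converge. By the Lindeberg central limit theorem, their distributions converge to a centered, possibly degenerate, Gaussian measure~$\gamma$. A coordinate of $\gamma$ can have an atom only at~$0$, so the boundaries of all the cubes are $\gamma$-null. Hence
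\[
p_v := \PP(A \in Q_v) \longrightarrow \gamma(Q_v) = \gamma(Q_{-v}).
\]
The set $W = \{v \in V \mid \gamma(Q_v) \ge \beta\}$ satisfies $W = -W$ and $\sum_{v \in W} \gamma(Q_v) \ge 1 - 2\tau$. Therefore some member $A$ of the sequence satisfies
\[
p_v \ge \beta/2 \quad \text{for all } v \in W, \qquad \sum_{v \in W} \min(p_v, p_{-v}) \ge 1 - 3\tau.
\]
We construct $\pi$ for this~$A$, which will be a contradiction.

For $v \in W$, let $\PP_v$ be the measure $\PP$ conditioned on the event $\{A \in Q_v\}$, and put $m_v = (1-\tau)\min(p_v, p_{-v})$. The measure $\PP' = \PP - \sum_{v \in W} m_v \PP_v$ satisfies $0 \le \PP' \le \PP$, and its total mass $\kappa$ lies in $[\tau, 4\tau]$. Put
\[
\pi = \sum_{v \in W} m_v\, \PP_v \otimes \PP_{-v} + \kappa^{-1}\, \PP' \otimes \PP'.
\]
Since $m_v = m_{-v}$, both marginals of $\pi$ equal~$\PP$. The terms of the sum over $W$ are concentrated on disjoint sets, and their densities with respect to $\PP \otimes \PP$ are at most $m_v/(p_vp_{-v}) \le 2/\beta$. The last term has density at most~$1/\tau$. Thus $\pi \le C \cdot \PP \otimes \PP$.

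If $A(\omega) \in Q_v$ and $A(\omega') \in Q_{-v}$, then $|A_j(\omega) + A_j(\omega')| \le \tau$. Expanding the fourth power of a sum of independent variables, we find that $\EE A_j^4 \le 3 + \delta^2 \le 4$. By the Cauchy--Schwarz inequality,
\[
\int \bigl(A_j(\omega) + A_j(\omega')\bigr)^2 d\pi \le \tau^2 + 4\int A_j^2 \, d\PP' \le \tau^2 + 4\sqrt{4\kappa} \le \theta^2. \qedhere
\]
\end{proof}

Let $S$ be a commutative metric $G$-monoid. Denote by $\FF$ the set of all $1$-Lipschitz functions $S \to [0,1]$. It is compact in the uniform norm. By~\eqref{metric_eq}, together with a function $f$ it contains $f \circ g$ for all $g \in G$ and $x \mapsto f(sx)$ for all $s \in S$.

For a Borel probability measure $\nu$ on~$S$, let $\nu^{*k}$ be the distribution of the product of $k$ independent factors with distribution~$\nu$, and put
\[
(P_\nu f)(x) = \int f(xy) \, d\nu(y).
\]
The operator $P_\nu$ preserves~$\FF$ and commutes with translations by elements of~$S$. If $\nu$ is $G$-invariant, then $P_\nu$ also commutes with the action of~$G$.

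\begin{proposition} \label{cancel_prop}
Let $S$ be a commutative metric $G$-monoid. For every $\theta > 0$ there are an integer $L \ge 2$ and a number $\delta > 0$ with the following property. Let $\nu$ be a $G$-invariant probability measure supported in $\{x \in S \mid |x| \le \delta\}$ and let $K \ge 1$ be an integer. Then there is a pair $(X, X')$ of random elements of~$S$ such that
\begin{enumerate}[label=\textup{(\arabic*)},ref=\textup{\arabic*}]
\item \label{cancel_1} each of $X$ and $X'$ has distribution $\nu^{*K}$;
\item \label{cancel_2} the distribution of $XX'$ is $G$-invariant;
\item \label{cancel_3} $\Var \bigl((P_\nu^{(L-2)K} f)(XX')\bigr) \le \theta^2/L$ for all $f \in \FF$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\theta_0 = \theta/4$ and choose a $\theta_0$-net $f_1, \ldots, f_r$ in~$\FF$. Let $C$ and $\delta_0$ be the constants given by Lemma~\ref{coupling_lemma} for $r$ and~$\theta_0$. Choose an integer $L \ge \max(2, 4C/\theta_0^2)$ and put $\delta = \delta_0/(2\sqrt L)$.

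Given $\nu$ and~$K$, write $P = P_\nu$ and $m = LK$. Let $\Omega = S^K$ and $\PP = \nu^{\otimes K}$. For $\omega = (\omega_1, \ldots, \omega_K) \in \Omega$, put $[\omega] = \omega_1 \cdots \omega_K$. With a continuous function $f$ on $S$ we associate
\[
c_f = (P^m f)(\one), \qquad A_f(\omega) = \sqrt L\, \sum_{i=1}^K \bigl( (P^{m-1}f)(\omega_i) - c_f \bigr),
\]
and we define $R_f$ by the equality
\begin{equation} \label{expansion_eq}
(P^{m-2K}f)([\omega][\omega']) = c_f + \frac{A_f(\omega) + A_f(\omega')}{\sqrt L} + R_f(\omega, \omega').
\end{equation}
Let $\xi_1, \ldots, \xi_m$ be independent with distribution~$\nu$. As $S$ is commutative, the function $F = f(\xi_1 \cdots \xi_m)$ is symmetric. Moreover, $\EE(F \mid \xi_1, \ldots, \xi_k) = (P^{m-k}f)(\xi_1 \cdots \xi_k)$. Applying~\eqref{first_eq} with $k = K$ and~\eqref{second_eq} with $k = 2K$, we obtain
\begin{equation} \label{bounds_eq}
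\|A_f\|_{L^2(\PP)} \le \|f\|_\infty, \qquad \|R_f\|_{L^2(\PP \otimes \PP)} \le \frac 2L\, \|f\|_\infty.
\end{equation}

If $f \in \FF$, then $P^{m-1}f$ is $1$-Lipschitz and $c_f$ is its mean with respect to~$\nu$. So $A_f$ is a sum of independent terms with mean zero that are almost surely bounded by $2\delta\sqrt L = \delta_0$. Thus Lemma~\ref{coupling_lemma} applies to $(A_{f_1}, \ldots, A_{f_r})$ and provides a measure~$\pi$.

Take any $f \in \FF$ and choose $j$ with $\|f - f_j\|_\infty \le \theta_0$. We have $A_f = A_{f_j} + A_{f - f_j}$. Since both marginals of $\pi$ equal~$\PP$, the first bound in~\eqref{bounds_eq} gives
\[
\|A_f(\omega) + A_f(\omega')\|_{L^2(\pi)} \le \theta_0 + 2\|A_{f - f_j}\|_{L^2(\PP)} \le 3\theta_0.
\]
Since $\pi \le C \cdot \PP \otimes \PP$, the second bound gives $\|R_f\|_{L^2(\pi)} \le 2\sqrt C/L \le \theta_0/\sqrt L$. In view of~\eqref{expansion_eq},
\begin{equation} \label{moment_eq}
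\int \bigl( (P^{m-2K}f)([\omega][\omega']) - c_f \bigr)^2 d\pi \le \frac{\theta^2}{L} \quad \text{for all } f \in \FF.
\end{equation}

Finally, let $(\omega, \omega')$ have distribution~$\pi$, let $g \in G$ be an independent random element distributed according to the Haar measure, and put $X = g([\omega])$, $X' = g([\omega'])$. Properties (\ref{cancel_1}) and~(\ref{cancel_2}) follow from the invariance of $\nu^{*K}$ and of the Haar measure. For a fixed $g \in G$ we have $(P^{m-2K}f) \circ g = P^{m-2K}(f \circ g)$ and $c_{f \circ g} = c_f$. Applying~\eqref{moment_eq} to $f \circ g$ and integrating over~$g$, we get $\EE\bigl((P^{m-2K}f)(XX') - c_f\bigr)^2 \le \theta^2/L$, which implies~(\ref{cancel_3}).
\end{proof}

\section{Proof of Theorem~\ref{main_theor}}
\label{proof_sec}

The proof has three stages. We first use Proposition~\ref{cancel_prop} to find fixed points near the unity of a commutative monoid with trivial group of units. As in the work of Gromov and Milman~\cite{GM83}, the fixed points come from concentration of invariant measures. Next we allow an arbitrary group of units. The theorem follows by applying this local result at a suitable idempotent.

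\begin{proposition} \label{trivial_units_prop}
Let $S$ be a commutative metric $G$-monoid with $H(S) = \{\one\}$. If $\one$ is not isolated in~$S$, then $\one$ is not isolated in~$S^G$.
\end{proposition}

\begin{proof}
For $x \ne \one$, let $O_x$ be the $G$-orbit of~$x$, and let $e_x$ be the least idempotent of the closed subsemigroup generated by~$O_x$. Then $e_x \in S^G$. Also $e_x \ne \one$, because $e_x$ lies in the closed ideal $O_xS$, which contains no units.

Suppose that $\one$ is isolated in~$S^G$. Then $J = (S^G \setminus \{\one\})S$ is a nonempty closed ideal, and $\one \notin J$. Put
\[
a = d(\one, J) > 0, \qquad \lambda(x) = a - d(x, J).
\]
By~\eqref{metric_eq}, we have
\begin{equation} \label{monotone_eq}
0 = \lambda(\one) \le \lambda(x) \le \lambda(xy) \le a \quad \text{for all } x,y \in S,
\end{equation}
and $\lambda \in \FF$. On $S^G$ the function $\lambda$ takes only the values $0$ and~$a$. We obtain a contradiction by constructing a fixed point $z$ with $\lambda(z) = a/2$.

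\smallskip

1) \emph{If $\mu$ is a $G$-invariant probability measure not concentrated at~$\one$, then $\int \lambda \, d\mu^{*k} \to a$ as $k \to \infty$.}

Indeed, the support of $\mu$ contains an orbit $O_x$ with $x \ne \one$. For $\varepsilon > 0$, the open set $U = \{\lambda > a - \varepsilon\}$ contains~$e_x$, hence it contains a finite product of elements of~$O_x$. Thus $p = \mu^{*j}(U) > 0$ for some~$j$. By~\eqref{monotone_eq}, $U$ is an ideal, so $\mu^{*k}(U) \ge 1 - (1-p)^{\lfloor k/j \rfloor}$ for $k \ge j$. This proves the claim.

For $x \ne \one$, let $\nu_x$ be the image of the Haar measure under the map $g \mapsto g(x)$, and let $n(x)$ be the least $k$ with $\int \lambda \, d\nu_x^{*k} \ge a/2$. Since $\lambda \le k|x|$ on the support of $\nu_x^{*k}$, we have $n(x) \to \infty$ as $x \to \one$.

\smallskip

2) \emph{For every $\eta > 0$ there is an integer $q \ge 1$ such that}
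\begin{equation} \label{small_eq}
\int |y| \, d\nu_x^{*k}(y) \le \eta \quad \text{\emph{whenever} } x \ne \one \text{ \emph{and} } qk < n(x).
\end{equation}

Otherwise, for each $q$ there is a measure $\mu_q = \nu_{x_q}^{*k_q}$ with $qk_q < n(x_q)$ and $\int |y| \, d\mu_q > \eta$. Then $\int \lambda \, d\mu_q^{*j} < a/2$ for all $j \le q$. Let $\mu$ be the weak limit of a subsequence of~$(\mu_q)$. It is $G$-invariant and is not concentrated at~$\one$. Convolution is weakly continuous, so $\int \lambda \, d\mu^{*j} \le a/2$ for all~$j$. This contradicts~1).

\smallskip

3) \emph{For every $\eta > 0$ there is a random element $Z$ of $S$ with a $G$-invariant distribution such that}
\begin{equation} \label{concentration_eq}
a/2 \le \EE\lambda(Z) \le a/2 + 2\eta, \qquad \Var f(Z) \le 4\eta^2 \quad \text{\emph{for all} } f \in \FF.
\end{equation}

Take $q$ from~2), put $\theta = \eta/\sqrt{2q}$, and take $L$ and $\delta$ from Proposition~\ref{cancel_prop}. Put $M = 2qL$. As $\one$ is not isolated in~$S$, there is $x \ne \one$ with $|x| \le \delta$ and $n(x) > M$. Put $\nu = \nu_x$ and $K = \lceil n(x)/M \rceil$. Then
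\[
MK \ge n(x), \qquad qLK = \frac{MK}{2} < \frac{n(x) + M}{2} < n(x).
\]
In particular, \eqref{small_eq} applies to all $k \le LK$.

Let $(X_i, X_i')$, $i = 1, \ldots, M$, be independent copies of the pair given by Proposition~\ref{cancel_prop} for $\nu$ and~$K$. For $0 \le k \le M$ put $Z_k = \prod_{i=1}^k X_iX_i'$. The distribution of each $Z_k$ is $G$-invariant.

Take $f \in \FF$ and put $u = P_\nu^{(L-2)K}f$. For each $s \in S$, the function $y \mapsto u(sy)$ is obtained by applying $P_\nu^{(L-2)K}$ to the function $y \mapsto f(sy)$, which lies in~$\FF$. Hence $\Var u(sX_iX_i') \le \theta^2/L$ for all~$s$. By commutativity and~\eqref{ES_eq},
\[
\Var u(Z_k) \le M\theta^2/L = \eta^2 \quad \text{for all } k \le M.
\]
By~\eqref{small_eq}, we have $\|u - f\|_\infty \le \eta$. Thus $\Var f(Z_k) \le 4\eta^2$ for all $k \le M$.

It remains to choose~$k$. The element $X_1 \cdots X_M$ has distribution $\nu^{*MK}$ and divides~$Z_M$. So~\eqref{monotone_eq} and the inequality $MK \ge n(x)$ give $\EE\lambda(Z_M) \ge a/2$. On the other hand, $\lambda(Z_0) = 0$, and by~\eqref{small_eq}
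\[
\EE\lambda(Z_k) - \EE\lambda(Z_{k-1}) \le \EE|X_k| + \EE|X_k'| \le 2\eta.
\]
So the first $Z_k$ with $\EE\lambda(Z_k) \ge a/2$ satisfies~\eqref{concentration_eq}.

\smallskip

4) Let $\sigma$ be a weak limit of the distributions from~3) along a sequence $\eta \to 0$. Then $\sigma$ is $G$-invariant, $\int \lambda \, d\sigma = a/2$, and every $f \in \FF$ is constant on the support of~$\sigma$. As $\FF$ separates points, this support is a single point~$z$. Hence $z \in S^G$ and $\lambda(z) = a/2$, a contradiction.
\end{proof}

\begin{proposition} \label{units_prop}
Let $S$ be a metric $G$-monoid that is commutative modulo units. If $H = H(S)$ is not open in~$S$, then every neighborhood of $\one$ contains an element of $S^G \setminus H$.
\end{proposition}

\begin{proof}
Suppose the contrary. Translating by elements of the group $S^G \cap H$, we see that this group is open in~$S^G$. By compactness, there is $a > 0$ such that
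\begin{equation} \label{gap_eq}
d(z, H) \ge a \quad \text{for all } z \in S^G \setminus H.
\end{equation}

By (\ref{C1}) and~(\ref{C2}), the cosets $Hx$ form a commutative monoid $S/H$ with trivial group of units. With the distance $\min_{h \in H} d(x, hy)$ between $Hx$ and~$Hy$, it is a metric $G$-monoid. Its unity is not isolated because $H$ is not open. By Proposition~\ref{trivial_units_prop}, there are elements $x \in S \setminus H$ with $|x|$ arbitrarily small and
\begin{equation} \label{coset_eq}
g(x) \in Hx \quad \text{for all } g \in G.
\end{equation}

Fix $\varepsilon > 0$. By the Peter--Weyl theorem, the compact group $H \rtimes G$ has a finite-dimensional unitary representation $\rho$ such that $|h| \le \varepsilon$ for all $h$ in the subgroup $N = H \cap \Ker\rho$. Below $x \notin H$ satisfies~\eqref{coset_eq}, and $|x| \le \varepsilon$ is taken sufficiently small depending on~$\rho$.

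\smallskip

1) \emph{We have $xN = Nx$, and $hx = x$ with $h \in H$ implies $h \in N$.}

The set $N' = \{h \in H \mid hx \in xN\}$ is a subgroup of~$H$. If $hx = xh'$ with $h' \in N$, then $d(h, h') \le d(h, hx) + d(xh', h') \le 2|x|$. So for small~$|x|$ the group $\rho(N')$ lies in a neighborhood of the identity matrix that contains no nontrivial subgroups. Hence $N' \subseteq N$. This proves the second assertion, and by~(\ref{C1}) it gives $xN \subseteq N'x \subseteq Nx$. The opposite inclusion is proved in the same way.

\smallskip

2) \emph{There is $y \in Hx$ such that $g(y) \in Ny$ for all $g \in G$.}

This is the usual argument showing that a small cocycle of a compact group is a coboundary. Write $g(x) = h_gx$ with $h_g \in H$. By~1), the matrix $c(g) = \rho(h_g)$ does not depend on the choice of~$h_g$. The equality $g(g'(x)) = g(h_{g'})h_gx$ gives
\[
c(gg') = \rho(g)c(g')\rho(g)^{-1}c(g).
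\]
So the formula $g \bullet B = \rho(g)B\rho(g)^{-1}c(g)$ defines an action of the abstract group $G$ on the space of matrices. This action is linear, preserves the Hilbert--Schmidt norm, and preserves the compact smooth submanifold~$\rho(H)$.

Since $|h_g| \le d(h_g, h_gx) + |g(x)| \le 2|x|$, the orbit $\{c(g) \mid g \in G\}$ of the identity matrix lies in a small ball around this matrix. The point $B_0$ of least norm in the closed convex hull of the orbit is fixed and lies in the same ball. If $|x|$ is small enough, then $B_0$ has a unique nearest point $\rho(h)$ in~$\rho(H)$, and this point is fixed as well. This means that $g(h)h_g \in Nh$ for all $g \in G$. Thus $y = hx$ has the required property.

\smallskip

3) Consider the closed submonoid
\[
Y = \{z \in S \mid zN = Nz \text{ and } g(z) \in Nz \text{ for all } g \in G\}.
\]
It contains $y$ by 1), 2), and the normality of $N$ in~$H$. Let $e \in Y$ be an idempotent in the closure of $\{y^k \mid k \ge 1\}$. Then $e \in yS$, so $e \notin H$. By Lemma~\ref{class_lemma}, $e$ is central, hence $Ne$ is a group with unity~$e$. This group contains the idempotent~$g(e)$, so $g(e) = e$ for all $g \in G$. Now~\eqref{gap_eq} gives $d(e, H) \ge a$.

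We have $d(y^{k+1}, H) \le d(y^k, H) + d(y, H)$ and $d(y, H) \le |x| \le \varepsilon$. Since $e$ is a limit of powers of~$y$, some power $z_\varepsilon$ of $y$ satisfies
\[
a/2 \le d(z_\varepsilon, H) \le a/2 + \varepsilon.
\]
As $z_\varepsilon \in Y$, we also have $d(g(z_\varepsilon), z_\varepsilon) \le \varepsilon$ for all $g \in G$. A limit $z$ of the elements $z_\varepsilon$ along a sequence $\varepsilon \to 0$ is therefore a fixed point with $d(z, H) = a/2$. This contradicts~\eqref{gap_eq}.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{main_theor}}]
(\ref{main_a}) Assume first that $S$ is a metric $G$-monoid. Suppose that $\one$ and $e_S$ lie in different components of the compact space~$S^G$. Then there is an open and closed subset $U \subseteq S^G$ with $\one \in U$ and $e_S \notin U$. Put
\[
T = \{x \in S^G \mid xU \subseteq U\}.
\]
This is a submonoid contained in~$U$. It is open and closed in~$S^G$ because $U$ is open and compact. Let $e$ be the least idempotent of~$T$. Then $e \ne e_S$, and $eT$ is a group.

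The set $S' = eS$ is a connected metric $G$-monoid with unity~$e$, and it is commutative modulo units by Lemma~\ref{class_lemma}. It contains the idempotent $e_S \ne e$, so $H(S')$ is a proper closed subset of~$S'$. By connectedness, $H(S')$ is not open. However, $T \cap S' = eT$ is a neighborhood of $e$ in $(S')^G$ that consists of units of~$S'$. This contradicts Proposition~\ref{units_prop}.

In the general case, write $S = \varprojlim S_\Phi$ as in Lemma~\ref{limit_lemma}. Each $S_\Phi$ is connected and commutative modulo units, and its least idempotent is the image of~$e_S$. By the above, this idempotent lies in the component $C_\Phi$ of the unity in~$S_\Phi^G$. The sets $C_\Phi$ form an inverse system of compact connected spaces. Its limit is a connected subset of $S^G$ containing $\one$ and~$e_S$.

(\ref{main_b}) By~(\ref{main_a}), the component $C$ of $\one$ in $S^G$ contains~$\zero$. So $S^G$ is the union of the connected sets $xC$, $x \in S^G$, all of which contain~$\zero$.
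\end{proof}

\section{Consequences and questions}
\label{conseq_sec}

\textbf{Centralizers}.
We use the theorem of Hofmann and Mostert~\cite{HM66} mentioned at the beginning of the paper in the following form: every compact connected monoid with zero has a closed connected commutative submonoid containing~$\zero$. Together with Theorem~\ref{main_theor}, it gives a criterion that applies to all monoids with zero.

\begin{corollary} \label{criterion_cor}
For a $G$-monoid $S$ with zero, the following conditions are equivalent:
\begin{enumerate}[label=\textup{(\arabic*)},ref=\textup{\arabic*}]
\item \label{crit_1} $S^G$ is connected;
\item \label{crit_2} there is a connected subset $C \subseteq S$ containing $\zero$ and $\one$ such that the elements $g(x)$ with $g \in G$ and $x \in C$ commute pairwise;
\item \label{crit_3} there is a $G$-stable closed connected submonoid $T \subseteq S$ that contains $\zero$ and is commutative modulo its units.
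\end{enumerate}
\end{corollary}

\begin{proof}
(\ref{crit_1})$\Rightarrow$(\ref{crit_2}) Apply the theorem of Hofmann and Mostert to~$S^G$.

(\ref{crit_2})$\Rightarrow$(\ref{crit_3}) The set $D = \bigcup_{g \in G} g(C)$ is connected and contains~$\one$. Hence the closure $T$ of $\bigcup_{k \ge 1} D^k$ is a $G$-stable connected commutative submonoid.

(\ref{crit_3})$\Rightarrow$(\ref{crit_1}) By Theorem~\ref{main_theor}, $T^G$ is a connected subset of $S^G$ containing $\zero$ and~$\one$.
\end{proof}

Thus the centralizing conjecture holds for a monoid $S$ if and only if $H(S)$ normalizes a closed connected commutative submonoid containing~$\zero$.

\begin{example}
Let $S$ be a connected commutative $G$-monoid with zero $\zero \ne \one$ and let $\widetilde S$ be the monoid constructed in Section~\ref{prelim_sec}. The units of $\widetilde S$ normalize the submonoid~$S$, so the centralizing conjecture holds for~$\widetilde S$. Suppose that $H(S) = \{\one\}$ and $x \in S$ is not fixed by~$G$. Then $H(\widetilde S) = G$, and neither of the subsets $xG$ and $Gx$ of $\widetilde S$ contains the other. So the normality hypothesis of~\cite{HM71} fails for these monoids.
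\end{example}

\begin{example}
Let $S$ be a compact connected monoid with zero whose group of units $H$ satisfies~(\ref{C1}). Choose a closed connected commutative submonoid of $S/H$ containing the zero, and let $T \subseteq S$ be its preimage. The map $T \to T/H$ is open and closed, and its fiber over the zero is~$\{\zero\}$. So every nonempty open and closed subset of $T$ contains~$\zero$, and $T$ is connected. Hence condition~(\ref{crit_3}) holds for the action of $H$ by conjugation. We recover the theorem of Hofmann and Mislove~\cite{HM71} in the case of two-sided normality.
\end{example}

\medskip

\textbf{Cohomology}.
By a theorem of Wallace (see~\cite{HM66}), a compact connected monoid with zero has the \v{C}ech cohomology of a point. This gives the following strengthening of Theorem~\ref{main_theor}(\ref{main_b}).

\begin{corollary}
Let $S$ be a connected $G$-monoid with zero that is commutative modulo units. Then the set of fixed points of every closed subgroup of $G$ is acyclic.
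\end{corollary}

This cannot be deduced from the acyclicity of $S$ alone. The group $\mathrm{SO}(3)$ acts on a closed ball without fixed points~\cite{Ol76}, and the suspension of this action is an action on a ball with exactly two fixed points.

\medskip

\textbf{The hypotheses}.
The zero is needed in Theorem~\ref{main_theor}(\ref{main_b}): inversion on the circle group has two fixed points. Compactness of $G$ is needed in both parts: the automorphism $x \mapsto x^2$ of the multiplicative monoid $[0,1]$ fixes only $0$ and~$1$.

\medskip

\textbf{Noncommutative monoids}.
Our proof depends on the symmetry assumed in Lemma~\ref{sym_lemma}. Without commutativity, a product of many small independent factors need not be governed by Gaussian variables; see Tsirelson's survey~\cite{Ts04} of nonclassical noises. So our method does not apply to general noncommutative monoids, even when $G$ is finite. The alternating group $A_5$ acts on a closed ball without fixed points~\cite{FR59}, which makes it a natural test case.

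\begin{question}
Is $S^G$ connected for $G = A_5$ and every connected $G$-monoid $S$ with zero?
\end{question}

One may also restrict the monoid rather than the group. Some results on centralizers in finite-dimensional monoids can be found in~\cite{Hu78}.

\begin{question}
Does the centralizing conjecture hold for all finite-dimensional compact connected monoids with zero?
\end{question}

\end{document}
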